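\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathbf g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf A critical dimension for boson stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Static boson stars are asymptotically flat solutions of the Einstein-Klein-Gordon equations with a static metric and time-harmonic scalar fields. They are known to exist in spacetime dimension $D = 4$, and numerical work led to the expectation that they exist for every $D \ge 4$. We prove that they exist if and only if $D \le 6$. The nonexistence theorem for $D \ge 7$ requires neither spatial symmetry nor smallness, and it allows any finite number of fields with different masses and frequencies. It follows from the positive mass theorem, applied with an explicit conformal factor that depends on the lapse and on the fields. The same factor gives a universal frequency gap in the remaining dimensions. In particular, the frequency $\omega$ of a static boson star made of one field of mass $\mu$ in four dimensions satisfies $\omega > 2\mu/3$. For $D = 5$ and $D = 6$ we construct spherically symmetric boson stars with any number of nodes. For $D \ge 7$ the same construction gives regular decaying solutions of infinite mass.
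\end{abstract}

\begin{center}
\begin{minipage}{12cm}
\footnotesize \tableofcontents
\end{minipage}
\end{center}

\newpage

\section{Introduction}

This paper determines the spacetime dimensions in which free massive scalar fields can form a static self-gravitating soliton.

Consider the Einstein-Klein-Gordon system
\begin{equation} \label{ekg}
\Ric_\g = \sum_{j=1}^J \left(2 \re\, (d\Phi_j \otimes d\overline{\Phi}_j) + \frac{2}{n}\, \mu_j^2\, |\Phi_j|^2\, \g\right), \qquad \Box_\g \Phi_j = \mu_j^2\, \Phi_j
\end{equation}
for a Lorentzian metric $\g$ in dimension $D \ge 4$ and complex scalar fields $\Phi_1,\dots,\Phi_J$ of masses $\mu_j > 0$, in units where $8 \pi G = 1$. Here and below,
\[
d = D - 1, \qquad n = D - 2, \qquad \kappa = \frac{n - 1}{2n},
\]
so that $1 - 1/n = 2 \kappa$ and $1 - \kappa = \kappa + 1/n$. We look for solutions of the form
\begin{equation} \label{ansatz}
\g = - e^{2U} dt^2 + e^{-2U/(n-1)}\, \gamma, \qquad \Phi_j = e^{- i \omega_j t}\, \phi_j \quad \text{on } \R \times \Sigma,
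\end{equation}
where $(\Sigma,\gamma)$ is a $d$-dimensional Riemannian manifold, $U : \Sigma \to \R$, and $\phi = (\phi_1,\dots,\phi_J) : \Sigma \to \C^J$.

When $J = 1$, $\Sigma = \R^d$, and the solution is spherically symmetric, this is the mini-boson star problem of Kaup \cite{Kaup} and Ruffini and Bonazzola \cite{RB}. Without spherical symmetry it includes the dipolar and multipolar boson stars \cite{HKPRS}. When $J > 1$ it includes the $\ell$-boson stars \cite{ell} and configurations with several frequencies. We refer to \cite{LP} for the physical background.

\subsection{Static boson stars}

Throughout the paper $\Sigma$ is connected, orientable, and without boundary, and it is the union of a compact set and one end with coordinates $y \in \R^d$, $|y| > 1$. We write $f = O_2(|y|^{-\theta})$ if $|\partial^l f| \le C\, |y|^{-\theta - l}$ for $l = 0, 1, 2$ and large $|y|$.

\begin{definition} \label{def:star}
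A static boson star is a smooth solution of \eqref{ekg} of the form \eqref{ansatz} such that $\phi \in L^2(\Sigma)$, $\phi \not\equiv 0$,
\begin{equation} \label{bound}
0 \le \omega_j \le \mu_j, \quad j = 1,\dots,J,
\end{equation}
and
\begin{equation} \label{af}
\gamma_{ab} - \delta_{ab},\ U,\ \phi = O_2(|y|^{-\theta}) \quad \text{for some } \theta > \frac{d - 2}{2}.
\end{equation}
\end{definition}

Condition \eqref{bound} is the usual bound state condition, with the threshold $\omega_j = \mu_j$ included. Condition \eqref{af} is the usual decay under which the ADM mass is defined. In order to apply the classical positive mass theorem, we assume that
\begin{equation} \label{top}
d \le 7 \quad \text{or} \quad \Sigma \text{ is spin}.
\end{equation}
This holds for $\Sigma = \R^d$ in every dimension, and for every $\Sigma$ if $D \le 8$.

\subsection{Critical dimension}

Our main result is that there are no static boson stars when $D \ge 7$ (see Theorem \ref{thm:nonex}). This range is optimal, since for $D = 4, 5, 6$ there are spherically symmetric boson stars with any prescribed number of nodes (see Theorem \ref{thm:ex}). For $D \ge 7$ there are still smooth spherically symmetric solutions that tend to Minkowski space at the rate $|y|^{-2}$, but the ones we construct have $\omega = \mu$ and infinite mass (see Theorem \ref{thm:infinite}).

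The nonexistence proof uses the metric
\begin{equation} \label{conf}
\widehat{\gamma} = \Omega^{4/(d-2)}\, \gamma, \qquad \Omega = \cosh \sqrt{\frac{U^2}{4} + \kappa\, |\phi|^2}.
\end{equation}
Its ADM mass is zero. The factor $\Omega$ is chosen so that the terms containing $dU$ and $d\phi$ make a nonnegative contribution to the scalar curvature. The remaining terms are algebraic, and for $D \ge 7$ their sum is positive wherever $\phi \ne 0$. This contradicts the positive mass theorem.

\subsection{Frequency gap}

For $D \le 6$ the algebraic terms are still positive if the frequencies are too low. As a result, every static boson star satisfies
\[
\max_{1 \le j \le J}\, \frac{\omega_j}{\mu_j} > \begin{cases}
2/3 & \text{if } D = 4\\
9/10 & \text{if } D = 5\\
49/50 & \text{if } D = 6
\end{cases}
\]
(see Theorem \ref{thm:gap}). These bounds do not depend on the amplitude, the nodal structure, the number of fields, or the topology of $\Sigma$.

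\subsection{Related work}

\emph{Four dimensions.} Ground states and excited states were computed in \cite{FLP,Kaup,RB}. Their existence was proved by Bizo\'{n} and Wasserman \cite{BW}, for every number of nodes and every value of $\omega\, e^{-U(0)}/\mu$ in $(1,\infty)$. Nonexistence is known for time-independent fields (see, e.g., \cite{Hod} and \cite[Lemma 2.5]{BW}).

\emph{Higher dimensions.} Asymptotically flat boson stars with $D = 5$ were computed in \cite{AR,HKKL}. Bl\'{a}zquez-Salcedo, Knoll, and Radu \cite{BKR} computed them for $D = 4, 5, 6$ and reported partial, less accurate results for $D = 7, 8$. They concluded that for any $D$ there is a family of solutions on an interval $\omega_{\min} < \omega < \mu$, and conjectured that its mass-frequency curve is a spiral. Franzin \cite{Franzin} also computed the cases $D = 4, 5, 6$. He observed that the frequency range narrows as $D$ grows, and stated that solutions can be found in higher dimensions with high numerical precision. We are not aware of an earlier proof of existence or of nonexistence for any $D \ge 5$.

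\emph{Newtonian limit.} The weak-field limit of the problem is the Schr\"{o}dinger-Newton system in $\R^d$. It is energy-critical when $d = 6$, and a Poho\v{z}aev identity excludes bound states below the threshold frequency when $d \ge 6$ (see \cite{CSV,MVS}). This suggests that $D = 7$ is critical for weak fields. It gives no information on strong fields, for which a curved metric could support solutions that have no Newtonian limit.

\emph{Conformal positive mass arguments.} The use of the positive mass theorem on a conformally rescaled static metric is due to Bunting and Masood-ul-Alam \cite{BM}, and \eqref{conf} reduces to their metric when $\phi = 0$ and $D = 4$. For perfect fluids in four dimensions, conformal factors that depend on the lapse give criteria for infinite extent, which play the role of a relativistic Poho\v{z}aev identity (see Simon \cite{Simon} and the references there, and Heinzle \cite{Heinzle}). Factors that also depend on a massless scalar field appear in black hole uniqueness theory (see, e.g., Mars and Simon \cite{MS}). We follow the strategy of these works. What is new here is the control of the terms produced by the masses and the frequencies, and it is these terms that single out $D = 7$.

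\subsection{Outline of the paper}

Section \ref{sec:conformal} makes no symmetry assumption. We prove two pointwise bounds for $\phi$ in terms of $U$, compute the mass and estimate the scalar curvature of $\widehat{\gamma}$, and deduce an algebraic inequality that must hold at some point of every static boson star (Theorem \ref{thm:criterion}). Section \ref{sec:radial} treats the spherically symmetric equations by a shooting method. The main results are stated and proved in Section \ref{sec:main} and are collected in Table \ref{tab:summary}.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|p{6.6cm}|p{4.8cm}|}
\hline
$D$ & Spherically symmetric solutions & General static boson stars \\
\hline
$4$ & Stars with $k$ nodes for all $\lambda \in (0,1)$ (known) & $\max \omega_j/\mu_j > 2/3$ (new) \\
\hline
$5$ & Stars with $k$ nodes for all $\lambda \in (0,1)$ (new) & $\max \omega_j/\mu_j > 9/10$ (new) \\
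\hline
$6$ & Stars with $k$ nodes for $\lambda$ near $1$ (new) & $\max \omega_j/\mu_j > 49/50$ (new) \\
\hline
$\ge 7$ & Positive solutions of infinite mass for all $\lambda \in (0,1)$ (new) & None exist (new) \\
\hline
\end{tabular}
\caption{The results of Section \ref{sec:main}. Here $k \ge 0$ is arbitrary and $\lambda = \mu^2 e^{2U(0)}/\omega^2$.}
\label{tab:summary}
\end{table}

\section{Conformal rescaling of static solutions} \label{sec:conformal}

In this section we fix a static boson star. The Laplacian and all norms of tensors refer to $\gamma$.

\subsection{Reduced equations}

Set
\begin{equation} \label{notation}
\tau = - \frac{U}{2}, \qquad W_j = \frac{\omega_j^2}{\mu_j^2}\, e^{4 \tau}, \qquad \rho_j = \mu_j^2\, e^{4 \tau/(n-1)}\, |\phi_j|^2.
\end{equation}
For the metric in \eqref{ansatz} we have the standard formulas
\begin{gather*}
\Box_\g = - e^{-2U} \partial_t^2 + e^{2U/(n-1)} \Delta, \qquad \Ric_\g(\partial_t,\partial_t) = e^{2U + 2U/(n-1)}\, \Delta U,\\
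\Ric_\g|_{T \Sigma} = \Ric_\gamma - \frac{n}{n - 1}\, dU \otimes dU + \frac{\Delta U}{n - 1}\, \gamma.
\end{gather*}
So \eqref{ekg} gives
\begin{gather}
\label{eq:phi} \Delta \phi_j = \mu_j^2\, e^{4 \tau/(n-1)}\, (1 - W_j)\, \phi_j,\\
\label{eq:tau} \Delta \tau = - \sum_j \rho_j \left(W_j - \frac{1}{n}\right),\\
\label{eq:ric} \Ric_\gamma = \frac{2}{\kappa}\, d\tau \otimes d\tau + 2 \sum_j \re\, (d\phi_j \otimes d\overline{\phi}_j) + \frac{2}{n - 1} \sum_j \rho_j\, (1 - W_j)\, \gamma.
\end{gather}
The trace of \eqref{eq:ric} shows that the scalar curvature of $\gamma$ satisfies
\begin{equation} \label{eq:scal}
\frac{\kappa}{2}\, R_\gamma = |d\tau|^2 + \kappa\, |d\phi|^2 + (1 - \kappa) \sum_j \rho_j\, (1 - W_j).
\end{equation}

\subsection{Pointwise bounds for the fields}

\begin{lemma} \label{lem:max}
We have $|\phi|^2 \le 2 \tau$ on $\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{eq:phi} and \eqref{eq:tau},
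\[
\Delta\, (|\phi|^2 - 2 \tau) = 2\, |d\phi|^2 + 4 \kappa \sum_j \rho_j \ge 0.
\]
Since $|\phi|^2 - 2 \tau \to 0$ at infinity, the maximum principle gives the claim.
\end{proof}

The next bound is needed only for the frequency gap.

\begin{lemma} \label{lem:linear}
Let $\nu \in (0,1]$ and $\ell > 0$ satisfy
\begin{equation} \label{ell}
\ell^2 \left(W - \frac{1}{n}\right) \log \frac{W}{\nu} \ge W - 1 \quad \forall W \ge 1.
\end{equation}
If $\omega_j^2 \le \nu \mu_j^2$ for all $j$, then $|\phi| \le 2 \ell \tau$ on $\Sigma$.
\end{lemma}

\begin{proof}
If not, $|\phi| - 2 \ell \tau$ attains a positive maximum. At a maximum point $\phi \ne 0$ since $\tau \ge 0$. Since $|\phi|\, \Delta |\phi| \ge \re \sum_j \overline{\phi}_j\, \Delta \phi_j$, at this point
\[
0 \ge |\phi|\, \Delta\, (|\phi| - 2 \ell \tau) \ge \sum_j \rho_j\, L(W_j), \qquad L(W) = 1 - W + 2 \ell\, |\phi| \left(W - \frac{1}{n}\right).
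\]
Lemma \ref{lem:max} gives $|\phi|^2 \le 2 \tau < |\phi|/\ell$, so $\ell\, |\phi| < 1$ and $L(0) > 1 - 2/n \ge 0$. Since $L$ is affine and $L(1) > 0$, we get $L(W_j) > 0$ if $W_j \le 1$. If $W_j > 1$, then $L(W_j) > 0$ by \eqref{ell}, because $2 \ell\, |\phi| > 4 \ell^2 \tau \ge \ell^2 \log (W_j/\nu)$. Since $\rho_j > 0$ for some $j$, this is a contradiction.
\end{proof}

\subsection{Positive mass theorem}

Call a smooth metric $h$ on $\Sigma$ asymptotically flat if $h_{ab} - \delta_{ab} = O_2(|y|^{-\theta})$ for some $\theta > (d - 2)/2$ and $R_h \in L^1(\Sigma)$. Its ADM mass is
\[
M(h) = \frac{1}{2\, (d - 1)\, |S^{d-1}|}\, \lim_{R \to \infty} \int_{|y| = R} (\partial_a h_{ab} - \partial_b h_{aa})\, \frac{y^b}{R}\, dS.
\]
We use two known results. The first is due to Schoen and Yau \cite{Schoen,SY} for $d \le 7$ and to Witten \cite{Witten} in the spin case (see also \cite{Bartnik,Lee}).

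\begin{theorem} \label{thm:pmt}
Assume \eqref{top}. If $h$ is asymptotically flat and $R_h \ge 0$, then $M(h) \ge 0$, with equality only if $(\Sigma,h)$ is isometric to Euclidean space.
\end{theorem}

\begin{proposition}[\cite{Herzlich,MT}] \label{prop:ricci}
If $h$ is asymptotically flat, then
\[
M(h) = - \frac{1}{(d - 1)(d - 2)\, |S^{d-1}|}\, \lim_{R \to \infty} \int_{|y| = R} \Big(\Ric_h - \frac{1}{2}\, R_h\, h\Big)(y^a \partial_a,\mathbf n)\, dS_h,
\]
where $\mathbf n$ is the outward unit normal.
\end{proposition}

\subsection{A necessary condition for existence}

Set
\begin{equation} \label{sq}
s = \sqrt{\tau^2 + \kappa\, |\phi|^2}, \qquad q = (1 - \kappa)\, s \coth s - \kappa = \frac{1}{n} + (1 - \kappa)(s \coth s - 1),
\end{equation}
where $s \coth s$, and later $(\sinh s)/s$, are given the value $1$ at $s = 0$. Thus $\Omega = \cosh s$ in \eqref{conf}. Both the nonexistence theorem and the frequency gap will be deduced from the following statement.

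\begin{theorem} \label{thm:criterion}
Assume \eqref{top}. Then there are an index $j$ and a point of $\Sigma$ at which
\begin{equation} \label{criterion}
q > \tau > 0, \qquad W_j \ge 1 + \frac{2 \kappa \tau}{q - \tau}.
\end{equation}
\end{theorem}

The proof requires two lemmas. The first is a form of the well-known equality of the Komar and ADM masses.

\begin{lemma} \label{lem:mass}
The metric $\widehat{\gamma}$ in \eqref{conf} is asymptotically flat and $M(\widehat{\gamma}) = 0$.
\end{lemma}

\begin{proof}
By \eqref{af}, $|d\tau|^2 + |d\phi|^2 = O(|y|^{- 2 \theta - 2})$, which is integrable since $2 \theta + 2 > d$. Since $\phi \in L^2(\Sigma)$ and $\tau$ is bounded, \eqref{eq:ric} gives $|\Ric_\gamma| \in L^1(\Sigma)$. So $\gamma$ is asymptotically flat, and there are radii $R_i \to \infty$ with
\[
R_i \int_{|y| = R_i} |\Ric_\gamma|\, dS \to 0.
\]
Proposition \ref{prop:ricci} then gives $M(\gamma) = 0$.

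The function $\Omega \ge 1$ is smooth because $\cosh s$ is an entire function of $s^2$, and $\Omega - 1 = O_2(|y|^{- 2 \theta})$. Since $\kappa/2 = (d - 2)/(4\, (d - 1))$, the conformal transformation law reads
\begin{equation} \label{yamabe}
\frac{\kappa}{2}\, \Omega^{(d+2)/(d-2)}\, R_{\widehat{\gamma}} = - \Delta \Omega + \frac{\kappa}{2}\, R_\gamma\, \Omega.
\end{equation}
Hence $R_{\widehat{\gamma}} \in L^1(\Sigma)$ and $\widehat{\gamma}$ is asymptotically flat. The integrals that define $M(\widehat{\gamma})$ and $M(\gamma)$ differ by $O(R^{d - 2 - 2 \theta})$, which tends to zero.
\end{proof}

\begin{lemma} \label{lem:curv}
We have
\[
- \Delta \Omega + \frac{\kappa}{2}\, R_\gamma\, \Omega \ge \frac{\sinh s}{s} \sum_j \rho_j\, Z(W_j), \qquad Z(W) = 2 \kappa \tau - (W - 1)(q - \tau).
\]
\end{lemma}

\begin{proof}
Let $X = (\tau,\sqrt{\kappa}\, \phi) : \Sigma \to \R^{1 + 2J}$, so that $s = |X|$. The function $\cosh |\cdot|$ on $\R^{1 + 2J}$ has gradient $(\sinh s)\, X/s$ at $X$. The eigenvalues of its Hessian there are $\cosh s$ and $(\sinh s)/s \le \cosh s$. So
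\[
\Delta \Omega \le \cosh s\, |dX|^2 + \frac{\sinh s}{s}\, X \cdot \Delta X.
\]
By \eqref{eq:phi} and \eqref{eq:tau},
\[
X \cdot \Delta X = \sum_j \rho_j \left[\kappa\, (1 - W_j) - \tau \left(W_j - \frac{1}{n}\right)\right].
\]
The first two terms on the right side of \eqref{eq:scal} add up to $|dX|^2$. Therefore
\begin{multline*}
- \Delta \Omega + \frac{\kappa}{2}\, R_\gamma\, \Omega \ge (1 - \kappa) \cosh s \sum_j \rho_j\, (1 - W_j) - \frac{\sinh s}{s}\, X \cdot \Delta X\\
= \frac{\sinh s}{s} \sum_j \rho_j \left[(1 - W_j)\, q + \tau \left(W_j - \frac{1}{n}\right)\right].
\end{multline*}
The last bracket equals $Z(W_j)$ since $1 - 1/n = 2 \kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Suppose that for each $j$ we have $Z(W_j) > 0$ wherever $\phi_j \ne 0$. Then \eqref{yamabe} and Lemma \ref{lem:curv} give $R_{\widehat{\gamma}} \ge 0$, with strict inequality where $\phi \ne 0$. This contradicts Lemma \ref{lem:mass} and Theorem \ref{thm:pmt}.

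So for some $j$ there is a point where $\phi_j \ne 0$ and $Z(W_j) \le 0$. At this point $\tau > 0$ by Lemma \ref{lem:max}, so $Z(1) = 2 \kappa \tau > 0$. Since $s \coth s > \max \{1,s\}$ and $s \ge \tau$,
\[
Z(0) = q - \frac{\tau}{n} = \kappa\, (s \coth s - 1) + \frac{s \coth s - \tau}{n} > 0.
\]
So the affine function $Z$ is positive on $[0,1]$, and hence $W_j > 1$. Now $Z(W_j) \le 0$ gives \eqref{criterion}.
\end{proof}

\section{Spherically symmetric solutions} \label{sec:radial}

In this section $J = 1$, $\phi$ is real, and lengths are rescaled so that $\mu = 1$. As in \cite{BW}, we shoot in the central value of $\phi$ and count zeros. We use the tortoise coordinate and follow a solution only while its radial pressure is positive. This avoids the solutions that form a horizon, whose analysis is the most technical part of \cite{BW}.

\subsection{Radial equations}

Write
\begin{equation} \label{radial}
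\g = \Lambda(x)\, (- dT^2 + dx^2) + r(x)^2\, g_{S^n}, \qquad \Phi = e^{-iT} \phi(x),
\end{equation}
and set
\[
H = \frac{\Lambda'}{2 \Lambda}, \qquad E = \phi'^2 + (1 - \Lambda)\, \phi^2.
\]
The radial pressure is $E/\Lambda$. The nonzero components of the Ricci tensor are
\[
\Ric_{TT} = H' + \frac{nHr'}{r}, \qquad \Ric_{xx} = - H' - \frac{n\, (r'' - Hr')}{r},
\]
and the angular part $[n - 1 - (rr'' + (n - 1)\, r'^2)/\Lambda]\, g_{S^n}$. So \eqref{ekg} is equivalent to
\begin{gather}
\label{a} (r^n \phi')' = r^n\, (\Lambda - 1)\, \phi,\\
\label{b} (r^n H)' = 2 r^n \left(1 - \frac{\Lambda}{n}\right) \phi^2,\\
\label{c} r'' = 2Hr' - \frac{2r}{n}\, (\phi^2 + \phi'^2),\\
\label{d} r'\, \big(2Hr + (n - 1)\, r'\big) = (n - 1)\, \Lambda + \frac{2}{n}\, r^2 E.
\end{gather}
We impose the initial conditions
\begin{equation} \label{data}
\phi(0) = b, \quad \Lambda(0) = \lambda, \quad r'(0) = \sqrt{\lambda}, \quad r(0) = \phi'(0) = H(0) = 0,
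\end{equation}
where $b > 0$ and $0 < \lambda < 1$.

Local solvability is standard. Integrating \eqref{a}--\eqref{c} once gives a fixed point problem for $(\phi',H,r')$, whose first component is
\[
\phi'(x) = x \int_0^1 \left(\frac{r(\varsigma x)}{r(x)}\right)^n (\Lambda(\varsigma x) - 1)\, \phi(\varsigma x)\, d\varsigma.
\]
The quotient $r(\varsigma x)/r(x)$ is a bounded Lipschitz function of $r'$, in the supremum norm, as long as $r'$ is close to $\sqrt{\lambda}$. So the map is a contraction near $(0,0,\sqrt{\lambda})$ in the space of bounded holomorphic functions on a small disc. It preserves the real functions with $\phi'$ and $H$ odd and $r'$ even. Hence the solution is analytic and \eqref{radial} is smooth at the center. The solution depends continuously on the data and on the coefficients of the equations, on compact subsets of its maximal interval of existence with $r > 0$ for $x > 0$.

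Equation \eqref{a} gives
\begin{equation} \label{E}
E' = - \frac{2n r'}{r}\, \phi'^2 - \Lambda' \phi^2.
\end{equation}
Using this with \eqref{b} and \eqref{c}, we find that $K = 2Hrr' + (n - 1)\, r'^2 - 2 r^2 E/n$ satisfies $K' = 2HK$. Since $K(0) = (n - 1)\, \lambda$, we get $K = (n - 1)\, \Lambda$. So \eqref{d} holds automatically.

Up to a constant factor, the mass inside the sphere of radius $r$ is
\[
m = r^{n-1} \left(1 - \frac{r'^2}{\Lambda}\right).
\]
By \eqref{c} and \eqref{d},
\begin{equation} \label{m}
m' = \frac{2 r^n r'}{n \Lambda}\, \big(\phi'^2 + (1 + \Lambda)\, \phi^2\big), \qquad 2Hrr' = \frac{(n - 1)\, \Lambda m}{r^{n-1}} + \frac{2}{n}\, r^2 E.
\end{equation}

\subsection{Classification of solutions}

Let $[0,x_\ast)$ be the largest interval on which the solution exists and $E > 0$. It is nonempty since $E(0) = (1 - \lambda)\, b^2$. For fixed $\lambda$, let $N(b) \le \infty$ be the number of zeros of $\phi$ in $(0,x_\ast)$. Since \eqref{a} is linear in $\phi$, the functions $\phi$ and $\phi'$ never vanish together.

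\begin{lemma} \label{lem:signs}
On $(0,x_\ast)$, and also at $x_\ast$ if the solution extends past it,
\begin{equation} \label{signs}
0 < r' < \sqrt{\Lambda}, \qquad H > 0, \qquad E' < 0,
\end{equation}
and
\begin{equation} \label{lower}
\phi^2 \ge b^2 - \frac{1}{2} \log \frac{\Lambda}{\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
Since $E \ge 0$, \eqref{d} shows that $r'$ does not vanish, so $r' > 0$. Then \eqref{m} gives first $m > 0$ and then $H > 0$, and \eqref{E} gives $E' < 0$. By \eqref{a} and \eqref{b},
\[
\big(r^n\, (H + 2 \phi \phi')\big)' = 2 r^n\, (\phi'^2 + 2 \kappa \Lambda \phi^2) \ge 0.
\]
So $\frac{1}{2} \log \Lambda + \phi^2$ is nondecreasing, which is \eqref{lower}.
\end{proof}

In particular, if $\Lambda(x_1) > 1$ for some $x_1 < x_\ast$, then $\Lambda > 1$ on $[x_1,x_\ast)$, and $E > 0$ implies that
\begin{equation} \label{mono}
\phi' \ne 0 \quad \text{on } [x_1,x_\ast).
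\end{equation}

\begin{lemma} \label{lem:types}
For each $b > 0$, at least one of the following holds:
\begin{enumerate}
\item[{\em (I)}] $N$ is finite and constant in a neighborhood of $b$;
\item[{\em (II)}] $x_\ast = \infty$, and $\Lambda > 1$ and $\phi \phi' < 0$ on some interval $[x_1,\infty)$;
\item[{\em (III)}] $x_\ast = \infty$ and $\Lambda < 1$ on $[0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First suppose that $\Lambda > 1$ and $\phi \phi' > 0$ at some $x_1 < x_\ast$. Then $\phi$ has no zeros in $[x_1,x_\ast)$ by \eqref{mono}. The conditions at $x_1$, the positivity of $E$ on $[0,x_1]$, and the number of zeros in $[0,x_1]$ all persist under small changes of $b$. So (I) holds.

Now suppose that there is no such $x_1$. Then $\phi \phi' < 0$ wherever $\Lambda > 1$, since $\phi' \ne 0$ there and a zero of $\phi$ would be followed by points where $\phi \phi' > 0$. Where $\Lambda \le 1$ we have $\phi'^2 \le E \le b^2$. Hence $|\phi| \le b\, (1 + x)$ on $[0,x_\ast)$.

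If $x_\ast = \infty$, then (II) or (III) holds because $\Lambda$ is strictly increasing. Let $x_\ast < \infty$. Since $r$ is increasing, \eqref{b} gives $0 < H \le 2 \int_0^x \phi^2$. So $H$, $\Lambda$, $r'$, $r$, and $\phi'^2 \le b^2 + \Lambda \phi^2$ are bounded, and the solution extends past $x_\ast$. Then $E(x_\ast) = 0$, which forces $\phi(x_\ast) \ne 0$, and $E'(x_\ast) < 0$ by Lemma \ref{lem:signs}. So $x_\ast$ depends continuously on $b$ nearby, and (I) holds.
\end{proof}

\begin{proposition} \label{prop:shoot}
For every $\lambda \in (0,1)$ and $k \ge 0$, there is $b_k > 0$ such that either {\em (II)} holds and $N(b_k) = k$, or {\em (III)} holds and $N(b_k) \le k$.
\end{proposition}

\begin{proof}
The set $B_k = \{b > 0 : N(b) \ge k + 1\}$ is open because the zeros of $\phi$ are simple.

As $b \to 0$, we have $\Lambda \to \lambda$, $r' \to \sqrt{\lambda}$, and $\phi/b \to w$ in $C^1$ on bounded intervals, where
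\begin{equation} \label{bessel}
w'' + \frac{n}{x}\, w' + (1 - \lambda)\, w = 0, \qquad w(0) = 1, \quad w'(0) = 0.
\end{equation}
This is a Bessel equation, so $w$ has infinitely many zeros. Moreover, $E/b^2 \to w'^2 + (1 - \lambda)\, w^2 > 0$. So $B_k$ contains all small $b > 0$.

Next let $A = \frac{1}{2} \log\, (2/\lambda)$ and suppose that $b \in B_k$ with $b^2 > A$. By \eqref{lower}, $\phi^2 \ge b^2 - A$ as long as $\Lambda \le 2$. So $\Lambda$ reaches the value $2$ before the first zero of $\phi$. Integrating $E' \le - \Lambda' \phi^2$ up to that point gives
\[
0 < (1 - \lambda)\, b^2 - (2 - \lambda)(b^2 - A),
\]
and hence $b^2 < 2A$. So $B_k$ is bounded.

Let $b_k = \sup B_k$. Since $B_k$ is open, $N(b_k) \le k$ and $N$ is not constant near $b_k$. So (II) or (III) holds by Lemma \ref{lem:types}. In case (II), every solution with $b$ near $b_k$ has $x_\ast > x_1$, $\Lambda(x_1) > 1$, and exactly $N(b_k)$ zeros in $[0,x_1]$. By \eqref{mono} it has at most one further zero. Taking $b \in B_k$ gives $k + 1 \le N(b_k) + 1$, so $N(b_k) = k$.
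\end{proof}

\subsection{Behavior at infinity}

In this subsection $c$ and $C$ denote positive constants that may depend on the solution.

\begin{lemma} \label{lem:flat}
Suppose that $x_\ast = \infty$, $r' \ge c$, $\Lambda \to \Lambda_\infty \in [1,\infty)$, and $\phi = O_2(x^{- \beta})$ for some $\beta > (n + 1)/2$. Then \eqref{radial} is a static boson star on $\Sigma = \R^d$ with $\omega = \Lambda_\infty^{-1/2}$ and $e^{2U} = \omega^2 \Lambda$.
\end{lemma}

\begin{proof}
We have $c \le r' \le C$, so $r^n \phi^2 = O(x^{n - 2 \beta})$ is integrable. Then \eqref{b} gives $H = O(x^{-n})$ and $H' = O(x^{- n - 1})$, and \eqref{c} gives $r'' = O(x^{-n})$. By \eqref{m}, $m' = O(x^{n - 2 \beta})$ and $m'' = O(x^{n - 2 \beta - 1})$, so $m = O_2(1)$.

With $T = \omega t$ and $e^{2U} = \omega^2 \Lambda$, the solution has the form \eqref{ansatz} with
\begin{equation} \label{gamma}
\gamma = e^{2U/(n-1)} \left(\frac{dr^2}{1 - m r^{1-n}} + r^2\, g_{S^n}\right).
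\end{equation}
In Cartesian coordinates with $|y| = r$, the above estimates give $U,\, m r^{1-n} = O_2(|y|^{1-n})$ and $\phi = O_2(|y|^{- \beta})$. So \eqref{af} holds with $\theta = \min \{n - 1,\beta\}$.
\end{proof}

\begin{lemma} \label{lem:II}
In case {\em (II)} the solution is a static boson star with $\omega < 1$, and $\phi$ decays exponentially.
\end{lemma}

\begin{proof}
Let $\sigma = (1 - 1/\Lambda(x_1))^{1/2}$. On $[x_1,\infty)$, the inequalities $E > 0$ and \eqref{signs} give
\[
- \frac{\phi'}{\phi} > \sqrt{\Lambda - 1} \ge \sigma \sqrt{\Lambda} \ge \sigma \max \{1,r'\}.
\]
So $\phi^2 \le C e^{- \sigma\, (x + r)}$. Then $r^n \phi^2$ is integrable, and $r^n H \le C$ by \eqref{b}. In particular $rH$ is bounded, so \eqref{d} gives $r' \ge c$. Hence $H$ is integrable, $\Lambda \to \Lambda_\infty \in (1,\infty)$, and $r \le Cx$.

By \eqref{a}, $r^n \phi'$ converges exponentially fast. Its limit is zero since $\phi$ decays exponentially. So $\phi'$ and $\phi''$ also decay exponentially, and Lemma \ref{lem:flat} applies.
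\end{proof}

For case (III) we use the following estimates, stated so that they also cover the Newtonian limit.

\begin{lemma} \label{lem:decay}
Let $r$, $\phi$, $v$, and $H$ be smooth functions on $[0,\infty)$ such that
\[
(r^n \phi')' = - r^n v \phi, \qquad (r^n H)' = a_1\, r^n \phi^2, \qquad v' = - a_2\, H,
\]
where $a_1, a_2$ are functions with values in $[c,C]$. Suppose that $cx \le r \le x$, $v > 0$, $\phi(0) > 0$, and $\phi$ has finitely many zeros. Then $n \ge 4$ and
\begin{equation} \label{decay}
|\phi| + v = O(x^{-2}), \qquad |\phi'| + H = O(x^{-3}) \quad \text{as } x \to \infty.
\end{equation}
\end{lemma}

\begin{proof}
The function $G = r^n H$ is positive and increasing for $x > 0$. So $v(x) \ge c\, G(x) \int_x^\infty r^{-n}$, which gives
\begin{equation} \label{G}
G \le C x^{n-1}\, v.
\end{equation}
After a change of sign, $\phi > 0$ for large $x$, and $F = - r^n \phi'$ is strictly increasing there. If $F$ stayed nonpositive, then $\phi \ge c$ and hence $G \ge c x^{n+1}$ for large $x$. This contradicts \eqref{G} because $v$ is decreasing. So for large $x$, $F \ge c$ and $\phi$ is decreasing. As before, $\phi(x) \ge F(x) \int_x^\infty r^{-n}$ gives
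\begin{equation} \label{F}
F \le C x^{n-1}\, \phi.
\end{equation}
Integrating the first two equations over $[x/2,x]$ gives
\[
F \ge c x^{n+1}\, v \phi, \qquad G \ge c x^{n+1}\, \phi^2
\]
for large $x$. Comparison with \eqref{F} and \eqref{G} yields $v \le C x^{-2}$ and $\phi^2 \le C x^{-2}\, v$. The bounds for $\phi'$ and $H$ then follow from \eqref{F} and \eqref{G}.

Finally, $\phi \ge c x^{1-n}$ by \eqref{F}, so $G' \ge c x^{2-n}$ for large $x$, while $G = O(x^{n-3})$ by \eqref{decay}. These two estimates are incompatible if $n \le 3$.
\end{proof}

\begin{proposition} \label{prop:III}
Suppose that {\em (III)} holds and $N(b) \le k$. Then $n \ge 4$, $\lambda^2 x \le r \le x$, and \eqref{decay} holds with $v = 1 - \Lambda$. If $n = 4$, then $\lambda \le 1 - \eps_k$, where $\eps_k \in (0,1)$ depends only on $k$.
\end{proposition}

\begin{proof}
By \eqref{signs}, $r' < 1$, so $r \le x$. Then \eqref{d} gives $r' + 2Hr/(n - 1) \ge \lambda$. Hence $(\Lambda^{1/(n-1)}\, r)' \ge \lambda^2$ and $r \ge \lambda^2 x$. So Lemma \ref{lem:decay} applies with $v = 1 - \Lambda$, $a_1 = 2\, (1 - \Lambda/n)$, and $a_2 = 2 \Lambda$.

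Let $n = 4$, and suppose that there are such solutions with data $(b_i,\lambda_i)$, where $\lambda_i \to 1$. Letting $x \to \infty$ in \eqref{lower} gives $b_i^2 \le \frac{1}{2} \log\, (1/\lambda_i)$. So $\delta_i := b_i + 1 - \lambda_i \to 0$. With $\delta = \delta_i$ and $\xi = \sqrt{\delta}\, x$, write
\[
\phi = \delta f(\xi), \qquad \Lambda = 1 - \delta v(\xi), \qquad H = \delta^{3/2}\, h(\xi), \qquad r = \delta^{-1/2} \varrho(\xi).
\]
The equations become
\begin{gather*}
(\varrho^4 f')' = - \varrho^4 v f, \qquad (\varrho^4 h)' = \frac{3 + \delta v}{2}\, \varrho^4 f^2, \qquad v' = - 2\, (1 - \delta v)\, h,\\
\varrho'' = 2 \delta h \varrho' - \frac{\varrho}{2}\, (\delta f^2 + \delta^2 f'^2),
\end{gather*}
with $f(0) + v(0) = 1$ and $\varrho'(0) = \sqrt{\lambda_i}$. The rescaled solutions satisfy $0 < v_i \le 1$. They also satisfy $|f_i'| \le 1$, since $\phi'^2 \le E(0) \le \delta^3$.

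Along a subsequence the initial data converge. By continuous dependence, the solutions converge locally in $C^1$ to a solution of the system with $\delta = 0$. The limit inherits the bounds $0 \le v \le 1$ and $|f'| \le 1$, so it is global. It satisfies $\varrho = \xi$ and
\[
f'' + \frac{4}{\xi}\, f' = - vf, \qquad v'' + \frac{4}{\xi}\, v' = - 3 f^2.
\]

If $f(0) = 0$, then $f \equiv 0$ and $v \equiv 1$. In this case $f_i/f_i(0)$ converges to the solution of \eqref{bessel} with $\lambda = 0$, so $f_i$ has more than $k$ zeros for large $i$. This is impossible, so $f(0) > 0$.

The zeros of $f$ are then simple, so there are at most $k$ of them. The function $v$ is nonnegative and strictly decreasing, hence positive. By Lemma \ref{lem:decay}, the Poho\v{z}aev function
\[
\mathcal P = \xi^5 \left(f'^2 + \frac{v'^2}{6} + v f^2\right) + 3 \xi^4 \left(f f' + \frac{v v'}{6}\right)
\]
is $O(1/\xi)$ at infinity. But $\mathcal P(0) = 0$ and $\mathcal P' = \frac{1}{2}\, \xi^4 v f^2$ is nonnegative and not identically zero. This is a contradiction.
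\end{proof}

\section{Existence and nonexistence results} \label{sec:main}

\subsection{Nonexistence in seven and more dimensions}

\begin{theorem} \label{thm:nonex}
Let $D \ge 7$ and assume \eqref{top}. Then there is no static boson star, for any number of fields and any masses and frequencies.
\end{theorem}

\begin{proof}
Consider a static boson star in any dimension $D \ge 4$. By Lemma \ref{lem:max}, $s^2 \le \tau^2 + 2 \kappa \tau$, so
\[
(s \coth s)^2 = s^2 + \frac{s^2}{\sinh^2 s} \le 1 + s^2 \le (1 + \tau)^2.
\]
Inserting this in \eqref{sq} gives
\begin{equation} \label{qlin}
q - \tau \le \frac{1}{n} - \kappa \tau.
\end{equation}
By \eqref{bound} and \eqref{notation}, $W_j \le e^{4 \tau}$. So at the point given by Theorem \ref{thm:criterion},
\[
q - \tau \ge \frac{2 \kappa \tau}{e^{4 \tau} - 1} = \kappa \tau \coth 2 \tau - \kappa \tau > \frac{\kappa}{2} - \kappa \tau.
\]
Together with \eqref{qlin} this gives $1/n > \kappa/2 = (n - 1)/(4n)$. Hence $n < 5$, that is, $D \le 6$.
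\end{proof}

\begin{remark} \label{rmk:nonex}
The scalar solutions sought in \cite{BKR,Franzin} are spherically symmetric solutions on $\R^d$ with $\omega < \mu$, finite mass, and exponentially decaying $\phi$. They fall under Definition \ref{def:star} and satisfy \eqref{top}. So Theorem \ref{thm:nonex} shows that the scalar families expected there for $D \ge 7$ do not exist, and that the conjecture of \cite{BKR} fails for scalar fields in these dimensions. The computations for $D \le 6$ are not affected.
\end{remark}

\begin{remark}
For $d = 6$ the Schr\"{o}dinger-Newton system has a positive solution of finite mass at the threshold frequency \cite{CSV}. Since $\omega = \mu$ is allowed in Theorem \ref{thm:nonex}, this solution has no relativistic counterpart in the class of Definition \ref{def:star}. Condition \eqref{top} enters only through Theorem \ref{thm:pmt}, so it can be dropped wherever the positive mass theorem is available (see \cite{SY2}).
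\end{remark}

\subsection{Frequency gap in four, five, and six dimensions}

\begin{theorem} \label{thm:gap}
For every static boson star, $\max_j \omega_j/\mu_j$ is greater than $2/3$ if $D = 4$, greater than $9/10$ if $D = 5$, and greater than $49/50$ if $D = 6$.
\end{theorem}

\begin{proof}
Suppose that $\omega_j^2 \le \nu \mu_j^2$ for all $j$, with $\nu$ as in Table \ref{tab:constants}.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$n$ & $\nu$ & $\ell^2$ & $a$ & $\tau_1$ & $\tau_2$ & $\Theta(\tau_1)$ & $\Theta'(\tau_1)$ & $\Theta'(\tau_2)$ \\
\hline
$2$ & $(\frac{2}{3})^2$ & $\frac{1}{2}$ & $\frac{3}{8}$ & $\frac{2}{5}$ & $\frac{1}{2}$ & $\log \frac{9}{4} - \frac{8}{5}$ & $- \frac{13}{72}$ & $\frac{76}{33}$ \\
\hline
$3$ & $(\frac{9}{10})^2$ & $\frac{3}{2}$ & $\frac{2}{3}$ & $\frac{1}{6}$ & $\frac{1}{5}$ & $\log \frac{8}{5} - \frac{2}{3}$ & $- \frac{7}{40}$ & $\frac{47}{132}$ \\
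\hline
$4$ & $(\frac{49}{50})^2$ & $\frac{4}{3}$ & $\frac{5}{8}$ & $\frac{1}{20}$ & $\frac{1}{10}$ & $\log \frac{51}{43} - \frac{1}{5}$ & $- \frac{292}{2193}$ & $\frac{196}{185}$ \\
\hline
\end{tabular}
\caption{Constants used in the proof of Theorem \ref{thm:gap}.}
\label{tab:constants}
\end{table}

First we check \eqref{ell} for the listed values of $\ell$. For $n = 3, 4$ we have $\ell^2 = 1/(1 - 1/n)$. So $\ell^2\, (W - 1/n) \ge W$ for $W \ge 1$, and \eqref{ell} follows from $W \log W \ge W - 1$. For $n = 2$, \eqref{ell} follows from
\[
\log \frac{9W}{4} = \log \frac{9}{2} + \log \frac{W}{2} \ge \frac{5}{2} - \frac{2}{W} \ge \frac{4\, (W - 1)}{2W - 1}.
\]
Here we used $\log\, (9/2) > 3/2$, and the last inequality is equivalent to $2W^2 - 5W + 4 \ge 0$.

Lemma \ref{lem:linear} now gives $s^2 \le (1 + 4 \kappa \ell^2)\, \tau^2$. Since $s \coth s \le 1 + s^2/3$, it follows from \eqref{sq} that
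\[
q - \tau \le P(\tau) := \frac{1}{n} - \tau + a \tau^2, \qquad a = \frac{(1 - \kappa)(1 + 4 \kappa \ell^2)}{3}.
\]
In each case $P$ has positive discriminant and $P(2/(n - 1)) \le 0$. Let $\tau_0$ be its smaller root, which is $2/3$, $1/2$, and $(4 - \sqrt{6})/5$ for $n = 2, 3, 4$.

At the point given by Theorem \ref{thm:criterion} we have $P(\tau) > 0$, and $\tau < 1/(n \kappa) = 2/(n - 1)$ by \eqref{qlin}. So $0 < \tau < \tau_0$. Since $W_j \le \nu e^{4 \tau}$, \eqref{criterion} gives
\begin{equation} \label{Theta}
\log \nu \ge \Theta(\tau) := \log \frac{Q(\tau)}{P(\tau)} - 4 \tau, \qquad Q(\tau) = P(\tau) + 2 \kappa \tau.
\end{equation}

It remains to show that $\Theta > \log \nu$ on $(0,\tau_0)$. The discriminants of $P$ and $Q$ are $\Delta_P = 1 - 4a/n > 0$ and $\Delta_Q = 1/n^2 - 4a/n < 0$. Since $Q > P > 0$ on $(0,\tau_0)$,
\[
\Theta' = \frac{2 \kappa\, (1/n - a \tau^2)}{PQ} - 4, \qquad \Theta'' = \frac{\Delta_P}{P^2} - \frac{\Delta_Q}{Q^2} + 2a \left(\frac{1}{P} - \frac{1}{Q}\right) > 0.
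\]
So $\Theta$ is convex. By Table \ref{tab:constants}, $\Theta'(\tau_1) < 0 < \Theta'(\tau_2)$. Hence the minimum of $\Theta$ lies in $[\tau_1,\tau_2]$ and is at least $\Theta(\tau_1) + (\tau_2 - \tau_1)\, \Theta'(\tau_1)$. For $n = 2, 3, 4$ this number exceeds $- 0.808$, $- 0.203$, and $- 0.037$, whereas $\log \nu$ is less than $- 0.810$, $- 0.210$, and $- 0.040$. This contradicts \eqref{Theta}.
\end{proof}

\begin{remark}
A positive minimal frequency is seen numerically along the known families. For the spherically symmetric ground states in four dimensions it is about $0.77 \mu$ (see, e.g., \cite{HPR}). We have not found an earlier proof of a positive lower bound that is valid for all static boson stars. Theorem \ref{thm:gap} also accounts for the narrow frequency ranges observed for $D = 5, 6$ in \cite{Franzin}. We do not claim that the constants are optimal.
\end{remark}

\subsection{Existence in four, five, and six dimensions}

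\begin{theorem} \label{thm:ex}
Let $J = 1$, $\mu > 0$, and $k \ge 0$. There is a spherically symmetric static boson star on $\Sigma = \R^d$ such that $\omega < \mu$, $\mu^2 e^{2U(0)}/\omega^2 = \lambda$, and the radial profile $\phi$ is real, decays exponentially, and has exactly $k$ zeros, in the following cases:
\begin{enumerate}
\item[$(i)$] $D = 4$ or $D = 5$, and $0 < \lambda < 1$;
\item[$(ii)$] $D = 6$ and $1 - \eps_k < \lambda < 1$, where $\eps_k > 0$ depends only on $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
By scaling we may take $\mu = 1$. Consider the solution with $b = b_k$ given by Proposition \ref{prop:shoot}. In both cases Proposition \ref{prop:III} excludes (III). So (II) holds and $N(b_k) = k$, and Lemma \ref{lem:II} completes the proof.
\end{proof}

\begin{remark}
For $D = 4$ this is \cite[Theorem 2.1]{BW}, whose parameter is $\alpha = \lambda^{-1/2}$. The cases $D = 5$ and $D = 6$ appear to be new. By Theorems \ref{thm:nonex} and \ref{thm:ex}, static boson stars on $\R^d$, $d \ge 3$, exist if and only if $D \le 6$.
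\end{remark}

\subsection{Solutions of infinite mass}

Our last result shows that the decay conditions in Theorem \ref{thm:nonex} cannot be replaced by mere convergence to Minkowski space.

\begin{theorem} \label{thm:infinite}
Let $D \ge 7$, $J = 1$, $\mu > 0$, and $0 < \lambda < 1$. Then \eqref{ekg} has a smooth spherically symmetric solution of the form \eqref{ansatz} on $\Sigma = \R^d$ with $\omega = \mu$, $e^{2U(0)} = \lambda$, $\phi > 0$, and
\[
\gamma_{ab} - \delta_{ab},\ U,\ \phi = O(|y|^{-2}),
\]
whose mass function $m$ tends to infinity.
\end{theorem}

\begin{proof}
Take $\mu = 1$ and $b = b_0$ in Proposition \ref{prop:shoot}, so that $x_\ast = \infty$ and $\phi > 0$. Case (II) is excluded by Lemma \ref{lem:II} and Theorem \ref{thm:nonex}. So (III) holds, and Proposition \ref{prop:III} gives \eqref{decay} with $v = 1 - \Lambda$. In particular $\Lambda \to 1$, so we may take $t = T$, $\omega = 1$, and $e^{2U} = \Lambda$. By \eqref{m}, $m' = O(x^{n-4})$, so $m r^{1-n} = O(x^{-2})$ and $r' \to 1$. The stated decay now follows from \eqref{gamma}.

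Suppose that the increasing function $m$ is bounded. Then $r^n \phi^2$ is integrable by \eqref{m}. So $H = O(x^{-n})$ by \eqref{b}, and $1 - \Lambda = O(x^{1-n})$. Equation \eqref{a} then gives $(r^n \phi')' = O(x \phi)$. Since $\phi = O(x^{-2})$, this yields $\phi = O(x^{1-n} \log x)$. Hence $x \phi$ is integrable, so $\phi' = O(x^{-n})$ and $\phi = O(x^{1-n})$. Another use of \eqref{a} gives $\phi'' = O(x^{- n - 1})$. By Lemma \ref{lem:flat} with $\beta = n - 1$, the solution is a static boson star. This contradicts Theorem \ref{thm:nonex}.
\end{proof}

\begin{remark}
These solutions lie on the boundary of the set of central values for which $\phi$ changes sign, which is where a numerical shooting method looks for a ground state. They may account for the reports of solutions with $D \ge 7$ in \cite{BKR,Franzin}, but we have not examined those computations.
\end{remark}

\subsection{Concluding remarks and open problems}

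The following questions are not settled by our arguments.

\begin{enumerate}
\item \emph{Rotation.} Are there stationary rotating boson stars for $D \ge 7$? The twist of the Killing field adds terms to \eqref{eq:tau} and \eqref{eq:scal} that Lemma \ref{lem:curv} does not control.

\item \emph{Fields with spin.} Proca and Dirac stars are also expected in \cite{BKR} to exist in every dimension. Is $D = 7$ critical for them as well?

\item \emph{Strong fields in six dimensions.} Does Theorem \ref{thm:ex} $(ii)$ hold for all $\lambda \in (0,1)$? By Proposition \ref{prop:shoot}, it would suffice to exclude solutions of type (III) with finitely many zeros.

\item \emph{Optimal frequency gap.} What is the infimum of $\max_j \omega_j/\mu_j$ over all static boson stars in four dimensions, and is it attained?
\end{enumerate}

\end{document}
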